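# EXCEPTIONAL BUNDLES ON GENERIC RATIONAL SURFACES

Claude

*Autonomous unpublished manuscript*

## Introduction

A vector bundle $F$ on a smooth projective variety is exceptional if $\mathrm{Hom}(F,F)=\mathbb C$ and $\mathrm{Ext}^i(F,F)=0$ for $i>0$. The first examples are the line bundles on a rational surface and the tangent bundle of $\mathbb P^2$. An exceptional bundle on the plane is determined by its Chern character [DL], and by work of Gorodentsev and of Kuleshov and Orlov the same holds on any del Pezzo surface [Go], [KO]. This fact reduces many questions about derived categories of such surfaces to lattice theory. For exceptional sheaves it fails in the presence of a $(-2)$-curve [OU]. The blow-up $X_n$ of $n$ very general points of the plane has no such curves, so one may ask whether uniqueness survives there for all $n$. As far as we know, this has not been decided.

Another difference between $X_{10}$ and a del Pezzo surface was found by Krah [Kr1]. Let $\iota$ be the involution of the Picard lattice which fixes the canonical class and acts by $-1$ on its orthogonal complement. Krah showed that $\iota$ carries one particular full exceptional sequence of line bundles to an exceptional sequence which is not full. The orthogonal of the new sequence is a phantom category. The involution is also defined over $\mathbb Z$ on $X_{11}$. Ma, Xiong and Yang observed that on some other rational surfaces the outcome of such a construction depends on the full sequence one starts with. They asked whether, on $X_{10}$ and $X_{11}$, the property of becoming exceptional and non-full is shared by mutation-equivalent full exceptional sequences of line bundles ([MXY], Question 7.5).

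We answer both questions. Exceptional bundles on $X_n$ are determined by their Chern characters if and only if $n\le 9$. For every $n\ge 10$ and every $r\ge 2$, there are infinitely many non-isomorphic exceptional bundles of rank $r$ with one and the same Chern character (Corollary 3.4). On $X_{10}$ this happens for the Chern character of every exceptional bundle of rank $r$ whose first Chern class is not congruent modulo $r$ to a multiple of the canonical class (Theorem 3.2). This includes all exceptional bundles of rank 2. The proof uses congruence subgroups of the Weyl group of type $E_{10}$.

The answer to the question of Ma, Xiong and Yang is affirmative, and mutation equivalence is not needed. For $n=10$ and $n=11$, the involution $\iota$ carries *every* full exceptional sequence of line bundles on $X_n$ to an exceptional sequence which is not full (Theorem 5.4). This requires the emptiness of infinitely many linear systems of plane curves. We obtain it, without computer calculations, by specializing the points to a cubic. The specialization with semistable normal bundle is due to Petrakiev [Pe1, Pe2], and its interpretation as a reflection appears in the work of Pokora and Szemberg [PS]. We need it in the borderline case of slope zero. We also need the structure of full sequences of line bundles on $X_n$, which we find in Section 4.

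The ground field is $\mathbb C$. The meaning of "very general" is fixed in 1.1.

## 1. Preliminary facts

**1.1** Let $p_1,\dots,p_4$ be the standard projective frame of $\mathbb P^2$. Let $p_5,\dots,p_n$ be points whose $2n-8$ affine coordinates are algebraically independent over $\mathbb Q$. We call the blow-up $X=X_n$ of $p_1,\dots,p_n$ a *generic surface*. Up to projective equivalence, this excludes only a countable union of proper subvarieties of $(\mathbb P^2)^n$.

We identify line bundles with divisor classes and write $K$ for the canonical class. A birational morphism $X\to\mathbb P^2$, together with an ordering of its exceptional curves, defines a *geometric basis* $h,e_1,\dots,e_n$ of $\mathrm{Pic}(X)$. Let $W$ be the group generated by the reflections in $e_i-e_{i+1}$ and $h-e_1-e_2-e_3$. We shall use the following known facts.

1. A generic surface contains no smooth rational curve with self-intersection $\le -2$ (see [Na], [dF]).
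2. Its geometric bases form one $W$-orbit. The point sets attached to two geometric bases are related by a birational transformation of the $(2n-8)$-dimensional parameter space, defined over $\mathbb Q$ ([DO], Chapter VI). In particular, all these point sets are generic.
3. For $n=10$, the lattice $\Lambda=K^\perp$ is isomorphic to the even unimodular lattice $U\oplus E_8$ of signature $(1,9)$, and $\mathrm{Pic}(X)=\mathbb ZK\oplus\Lambda$. The group $W$ consists of all isometries which fix $K$ and preserve each half of the positive cone of $\Lambda_{\mathbb R}$ ([CD], Chapter II).

The next lemma is a standard consequence of (2).

**1.2 Lemma.** *For any $w\in W$ there is an automorphism $g$ of the scheme $X$, lying over an automorphism of the field $\mathbb C$, such that $g^*=w$ on $\mathrm{Pic}(X)$.*

*Proof.* The basis $w(h),w(e_1),\dots,w(e_n)$ presents $X$ as the blow-up of another generic point set $p'_1,\dots,p'_n$, whose first four points are the standard frame. Both sets of coordinates are algebraically independent, so an automorphism of $\mathbb C$ takes one to the other. It induces an isomorphism of schemes from the blow-up of the $p'_i$ to the blow-up of the $p_i$ which respects the geometric bases. $\square$

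**1.3** Let $Y$ be a smooth projective rational surface, and let $F$ be an exceptional bundle on $Y$ of rank $r$ with Chern classes $c_1,c_2$. By Riemann–Roch,
$$1=\chi(F,F)=r^2+(r-1)c_1^2-2rc_2. \tag{1.1}$$
Thus $r$ and $c_1$ determine the Chern character of $F$. For a line bundle $B$, put $\nu=c_1/r-B\in\mathrm{Pic}(Y)_{\mathbb Q}$. Riemann–Roch and (1.1) give
$$\chi(F,B)=\frac r2\left(1+\frac1{r^2}+\nu^2+\nu\cdot K\right). \tag{1.2}$$

A line bundle is *acyclic* if all its cohomology groups vanish. A sequence of line bundles $(L_1,\dots,L_N)$ on $Y$ is *exceptional* if $L_i-L_j$ is acyclic for all $i<j$. It is *full* if it generates the triangulated category $D^b(Y)$. In that case $N=\rho(Y)+2$.

The following criterion is also a consequence of Kuznetsov's theory of heights [Ku].

**1.4 Lemma.** *If $(L_1,\dots,L_N)$ is a full exceptional sequence of line bundles on $Y$, then $L_j-L_i$ is effective for some $i<j$.*

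*Proof.* Otherwise $\mathrm{Hom}(L_i,L_j)=0$ for all $i\ne j$, while $\mathrm{End}(L_i)=\mathbb C$. For objects with these two properties, Ringel's simplification lemma ([Ri], 1.2) says that the category $\mathcal A$ of their finite iterated extensions is closed under kernels, cokernels and extensions. Hence the complexes whose cohomology sheaves lie in $\mathcal A$ form a triangulated subcategory of $D^b(Y)$. It contains all the $L_i$. It does not contain the structure sheaf of a point, since $\mathcal A$ consists of vector bundles. This contradicts fullness. $\square$

## 2. The case of nine points

Here we restrict bundles to an anticanonical curve, as is done for del Pezzo surfaces in [KO].

**2.1 Theorem.** *Let $X$ be a generic surface with $n\le 9$. Two exceptional bundles on $X$ with the same Chern character are isomorphic.*

*Proof.* Pull-back under a blow-up is fully faithful on derived categories, so we may assume $n=9$. Then $|-K|$ consists of a smooth elliptic curve $D$. The bundle $\mathcal O_D(D)$ has degree 0. It is not torsion, because being torsion of a given order is a proper closed condition on the points, defined over $\mathbb Q$.

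Let $F$ be an exceptional bundle. By Serre duality, $H^0$ and $H^1$ of $\mathcal End(F)(-D)$ vanish. Therefore $\mathrm{End}(F|_D)=\mathbb C$. A simple bundle on an elliptic curve is stable, so $F|_D$ is stable.

Now let $F,G$ be exceptional bundles with the same rank $r$ and the same first Chern class. For $j\ge1$, the bundles $G|_D$ and $F(-jD)|_D$ are stable of the same slope. Their determinants differ by the nontrivial bundle $\mathcal O_D(rjD)$. So there is no nonzero map between them. It follows that a map $G\to F(-D)$ vanishes along $D$ to every order, and hence is zero. By symmetry,
$$\mathrm{Hom}(G,F(-D))=\mathrm{Hom}(F,G(-D))=0.$$

The first equality says that $\mathrm{Ext}^2(F,G)=0$. Since $\chi(F,G)=\chi(F,F)=1$, there is a nonzero map $\varphi:F\to G$. By the second equality $\varphi|_D\ne0$, so $\varphi|_D$ is an isomorphism by stability. Thus $\det\varphi$ is a nonzero section of $\mathcal O_X$, and $\varphi$ is an isomorphism. $\square$

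## 3. The case of ten points

In this section $X=X_{10}$ and $\Lambda=K^\perp$.

**3.1 Lemma.** *Every nonzero coset of $\Lambda$ in $\Lambda_{\mathbb Q}$ contains a vector $\lambda$ with $-1\le\lambda^2<0$.*

*Proof.* Let $f,f'$ be the standard isotropic basis of $U$. The primitive isotropic vectors $f$, $f'$ and $v+f-\frac12v^2f'$, where $v\in E_8$, span $\Lambda$.

Let $\lambda_0\in\Lambda_{\mathbb Q}\setminus\Lambda$. Since $\Lambda$ is unimodular, one of these vectors, say $\delta$, satisfies $\lambda_0\cdot\delta\notin\mathbb Z$. Also $\delta\cdot\Lambda=\mathbb Z$. Changing $\lambda_0$ within its coset, we may therefore assume $0<|\lambda_0\cdot\delta|\le\frac12$. The numbers
$$(\lambda_0+m\delta)^2=\lambda_0^2+2m(\lambda_0\cdot\delta),\qquad m\in\mathbb Z,$$
form an arithmetic progression whose step is nonzero and at most 1 in absolute value. One of them lies in $[-1,0)$. $\square$

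**3.2 Theorem.** *Let $F$ be an exceptional bundle of rank $r$ on $X_{10}$. Assume that*
$$c_1(F)\notin\mathbb ZK+r\,\mathrm{Pic}(X). \tag{3.1}$$
*Then there are infinitely many pairwise non-isomorphic exceptional bundles with the same Chern character as $F$. Condition (3.1) holds in each of the following cases:*

1. *$r=2$;*
2. *$r\ge2$ and $c_1(F)\cdot E=0$ for some $(-1)$-curve $E$.*

*Proof.* Write $c_1=c_1(F)$. By (3.1), the component of $c_1/r$ in $\Lambda_{\mathbb Q}$ does not belong to $\Lambda$. By Lemma 3.1 we can choose a line bundle $B$ such that
$$\nu=c_1/r-B=-\kappa K+\lambda,\qquad 0\le\kappa<1,\quad \lambda\in\Lambda_{\mathbb Q},\quad -1\le\lambda^2<0.$$
Since $K^2=-1$, formula (1.2) gives
$$\chi(F,B)=\frac r2\left(1+\lambda^2+\frac1{r^2}+\kappa-\kappa^2\right)>0.$$
By Serre duality, at least one of the following holds:
$$\text{(a)}\ \ \mathrm{Hom}(F,B)\ne0,\qquad\qquad\text{(b)}\ \ \mathrm{Hom}(B-K,F)\ne0.$$

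The isotropic rays of $\Lambda_{\mathbb R}$ on which $h$ is positive form a sphere, and the rational rays are dense in it. Since $\lambda^2<0$, the linear form defined by $\lambda$ takes both signs on this sphere. Choose an isotropic vector $\delta\in\Lambda$ with $\delta\cdot h>0$, such that $\lambda\cdot\delta>0$ if (a) holds and $\lambda\cdot\delta<0$ otherwise. Choose also $v\in\Lambda$ with $v\cdot\delta=0$ and $v^2<0$. For $m\in r\mathbb Z$ consider the transvection
$$w_m(x)=x+m(x\cdot\delta)\,v-m(x\cdot v)\,\delta-\tfrac12m^2v^2\,(x\cdot\delta)\,\delta.$$
It is an isometry of $\mathrm{Pic}(X)$ which fixes $K$ and $\delta$, so $w_m\in W$ by 1.1 (3). Since $v^2$ is even, $w_m$ is congruent to the identity modulo $r$.

Let $g_m$ be a lift of $w_m$ as in Lemma 1.2. Set
$$M_m=\frac{c_1-w_m(c_1)}r\in\mathrm{Pic}(X),\qquad F_m=g_m^*F\otimes M_m,$$
$$B_m=w_m(B)+M_m=\frac{c_1}r-w_m(\nu).$$
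Pull-back by $g_m$ induces semilinear isomorphisms on Ext groups. Hence $F_m$ is exceptional. It has rank $r$ and first Chern class $c_1$, so $\mathrm{ch}(F_m)=\mathrm{ch}(F)$ by (1.1). Moreover, the pair $(F_m,B_m)$ inherits (a) or (b) from $(F,B)$. Finally,
$$B_m\cdot h=\tfrac12m^2v^2\,(\lambda\cdot\delta)(\delta\cdot h)+O(m).$$
As $m\to\infty$, this tends to $-\infty$ if (a) holds, and to $+\infty$ otherwise.

A fixed bundle $G$ is a quotient of a direct sum of copies of some line bundle $A$. If $\mathrm{Hom}(G,B')\ne0$, then $B'-A$ is effective, so $B'\cdot h\ge A\cdot h$. Applying this to the dual of $G$, we see also that $B'\cdot h$ is bounded above when $\mathrm{Hom}(B',G)\neq0$. In either case $G$ can be isomorphic to only finitely many of the $F_m$ with $m>0$. This proves the first assertion.

Suppose now that (3.1) fails, so that $c_1=aK+rM$ with $a\in\mathbb Z$. If $r=2$, then $c_1^2\equiv-a^2 \pmod 4$, whereas (1.1) gives $c_1^2\equiv1\pmod4$. This is impossible. If $c_1\cdot E=0$ for a $(-1)$-curve $E$, then $r$ divides $a$, and hence divides $c_1$. Now (1.1) forces $r=1$. $\square$

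**3.3 Example.** Bundles to which the theorem applies exist in every rank $r\ge 2$. Let $Z$ be the Hirzebruch surface $\mathbf F_1$ if $r$ is even, and $\mathbf F_0$ if $r$ is odd. Let $f$ be the class of a fibre and $s$ a section of minimal self-intersection. Put $A=s-kf$ with $k\ge1$.

The bundle $-A$ has degree $-1$ on the fibres, so it is acyclic. The direct image of $A$ on $\mathbb P^1$ is $\mathcal O(-k)\oplus\mathcal O(-k-1)$ for $\mathbf F_1$, and $\mathcal O(-k)^{\oplus2}$ for $\mathbf F_0$. Thus $A$ has only first cohomology, of dimension $2k-1$ or $2k-2$ respectively. Choose $k$ so that this dimension is $r-1$. The universal extension
$$0\to\mathcal O(A)\to F\to H^1(Z,A)\otimes\mathcal O\to0$$
is the mutation of the exceptional pair $(\mathcal O,\mathcal O(A))$. Hence $F$ is an exceptional bundle of rank $r$. Its pull-back under a birational morphism $X_{10}\to Z$ falls under case (2) of Theorem 3.2.

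**3.4 Corollary.** *Exceptional bundles on the generic surface $X_n$ are determined by their Chern characters if and only if $n\le9$. For all $n\ge10$ and $r\ge2$, some Chern character on $X_n$ is shared by infinitely many pairwise non-isomorphic exceptional bundles of rank $r$.*

*Proof.* Combine Theorem 2.1, Theorem 3.2 and Example 3.3. For $n>10$, pull back under $X_n\to X_{10}$. $\square$

**3.5 Example.** Here is an explicit pair. It uses the unbalanced splitting of the tangent bundle on a rational curve with a point of high multiplicity, studied in [As] and [GHI]. The classes
$$h'=5h-4e_1-e_2-\dots-e_9,\qquad h''=5h-4e_{10}-e_2-\dots-e_9$$
define birational morphisms $\pi',\pi'':X_{10}\to\mathbb P^2$, given by de Jonquières transformations. The exceptional bundles
$$F'=\pi'^*T_{\mathbb P^2},\qquad F''=(\pi''^*T_{\mathbb P^2})(6e_{10}-6e_1)$$
both have first Chern class $3h'$, so they have the same Chern character.

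The curve $e_1$ is contracted by $\pi''$, so $F''|_{e_1}\cong\mathcal O(6)^{\oplus2}$. The morphism $\pi'$ contracts the curve $e'=4h-3e_1-e_2-\dots-e_9$. The section of $T_{\mathbb P^2}(-1)$ vanishing at the point $\pi'(e')$ gives an exact sequence
$$0\to\mathcal O(h'+e')\to F'\to\mathcal O(2h'-e')\to0.$$
Restricting it to $e_1$, we find $F'|_{e_1}\cong\mathcal O(7)\oplus\mathcal O(5)$. Hence $F'\not\cong F''$.

**3.6 Remark.** We do not know whether uniqueness holds on $X_{10}$ for the Chern characters of rank at least 3 which violate (3.1).

## 4. Full sequences of line bundles

We shall show that a full exceptional sequence of line bundles on a generic surface remains exceptional when the points are specialized, provided the geometric basis is chosen suitably. We use the toric systems and augmentations of Hille and Perling [HP]. For related results see [EL] on del Pezzo surfaces, [Kr2] on nine points, and [LZ], where one also looks for adjacent members differing by an exceptional curve.

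**4.1** Let $(L_1,\dots,L_N)$ be a full exceptional sequence of line bundles on a rational surface $Y$, with $N\ge5$. Put
$$A_i=L_{i+1}-L_i\quad(i<N),\qquad A_N=L_1-K-L_N.$$
A *segment* is a sum of the $A_i$ over a nonempty proper cyclic interval of indices. Its *length* is the size of the interval.

For every segment $A$, the bundle $-A$ is acyclic. If the interval does not contain $N$, this is the definition of exceptionality. Otherwise it follows from Serre duality, applied to the complementary segment $-K-A$. Hence Riemann–Roch gives
$$A^2+K\cdot A=-2,\qquad \chi(A)=A^2+2. \tag{4.1}$$
It follows that, for $i\neq j$, the product $A_i\cdot A_j$ equals 1 if $i,j$ are cyclically adjacent, and 0 otherwise.

By [HP], Theorem 3.5, the numbers $A_i^2$ are the self-intersections of the invariant curves of a smooth complete toric surface. Since $N\ge5$, this surface is not minimal. Therefore $A_i^2=-1$ for some $i$.

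We may twist the sequence by a line bundle, or rotate it to $(L_2,\dots,L_N,L_1-K)$. These operations and their inverses preserve exceptionality and fullness. Rotation permutes the $A_i$ cyclically.

In the next two lemmas we assume that $Y$ has no smooth rational curve with self-intersection $\le-2$. This property is inherited by every blow-down of $Y$.

**4.2 Lemma.** *Let $A$ be a divisor class on $Y$ such that $-A$ is acyclic.*

1. *If $E$ is a $(-1)$-curve with $A\cdot E<0$, then $E-A$ is effective.*
2. *If $A$ is effective, then it is nef or it is the class of a $(-1)$-curve.*

*Proof.* Assertion (1) follows from the exact sequence
$$0\to\mathcal O(-A)\to\mathcal O(E-A)\to\mathcal O_E(-1-A\cdot E)\to0.$$

For (2), represent $A$ by an effective divisor, which is necessarily nonzero. Then $H^1(\mathcal O_A)\cong H^2(\mathcal O(-A))=0$, so all components of $A$ are smooth rational curves. If $A$ is not nef, some component $E$ satisfies $A\cdot E<0$. Then $E^2<0$, so $E$ is a $(-1)$-curve. Now $A-E$ is effective, and so is $E-A$ by (1). Hence $A=E$. $\square$

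**4.3 Lemma.** *In the situation of 4.1, some $A_i$ is the class of a $(-1)$-curve.*

*Proof.* By Lemma 1.4 there is an effective segment. Let $A$ be one of minimal length, and apply Lemma 4.2 (2).

Suppose that $A$ is a $(-1)$-curve. If its length is at least 2, write it as a sum $B+B'$ of two shorter segments. Since $A\cdot B+A\cdot B'=-1$, we may assume $A\cdot B<0$. By Lemma 4.2 (1), the segment $B'=A-B$ is effective, which contradicts minimality. So $A$ is one of the $A_i$.

Suppose that $A$ is nef. Choose $i$ with $A_i^2=-1$. If $i$ lies outside the interval defining $A$, then $A\cdot A_i\ge0$. If it lies inside, then so does one of its neighbours, because $A\ne A_i$. Again $A\cdot A_i\ge0$. By (4.1),
$$(K-A_i)\cdot A\le-A^2-2<0.$$
Thus $h^2(A_i)=h^0(K-A_i)=0$. Since $\chi(A_i)=1$, the class $A_i$ is effective. It is not nef, so it is a $(-1)$-curve. $\square$

**4.4 Proposition.** *Let $(L_1,\dots,L_{n+3})$ be a full exceptional sequence of line bundles on a generic surface $X_n$. Then $X_n$ has a geometric basis with the following property. On the blow-up of $\mathbb P^2$ at any $n$ distinct points, the line bundles having the same coordinates as the $L_i$ form an exceptional sequence.*

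*Proof.* Consider a full exceptional sequence on a blow-down $Y$ of $X_n$ with $\rho(Y)\ge4$. By Lemma 4.3, after rotating and twisting we may assume $L_1=\mathcal O$ and $L_2=\mathcal O(E)$ for a $(-1)$-curve $E$. Let $\pi:Y\to Y'$ be its contraction.

By 4.1 we have $(L_j-L_2)\cdot E=1$ for $j\ge3$. Hence $L_j\cdot E=0$, and $L_j=\pi^*L'_j$ for a line bundle $L_j'$ on $Y'$. The sequence $(\mathcal O,L'_3,\dots,L'_N)$ is exceptional on $Y'$. It is full, because $R\pi_*$ is essentially surjective and $R\pi_*\mathcal O(E)=\mathcal O$.

This step can be reversed at any point. Let $(\mathcal O,L'_3,\dots,L'_N)$ be exceptional on a rational surface, and let $\pi$ be the blow-up of an arbitrary point, with exceptional curve $E$. Then
$$(\mathcal O,\ \mathcal O(E),\ \pi^*L'_3,\ \dots,\ \pi^*L'_N)$$
is exceptional, since $\mathcal O(-E)$ is acyclic and $R\pi_*\mathcal O(E)=\mathcal O$.

Starting from $X_n$, repeat the contraction until a surface $Z$ of Picard number 3 is reached. Since $Z$ has no smooth rational curve of self-intersection $\le-2$, it is the blow-up of $\mathbb P^2$ at two distinct points. The composition $X_n\to Z\to\mathbb P^2$ defines a geometric basis.

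Given distinct points $q_1,\dots,q_n$, identify the blow-up of $q_1,q_2$ with $Z$. Now blow up $q_3,\dots,q_n$ in turn, undoing the contractions, twists and rotations in reverse order. The resulting sequence is exceptional and has the required coordinates. $\square$

## 5. Krah's involution

**5.1** From now on $n=10$ or $11$, and $k=n-9=-K^2$. The involution
$$\iota(M)=-M-\frac{2\,M\cdot K}{k}\,K$$
is an isometry of the Picard lattice fixing $K$. In particular it preserves the Euler characteristics of line bundles.

Fix a geometric basis of the generic surface $X=X_n$. Let $D$ be a smooth plane cubic. Choose points $q_1,\dots,q_n\in D$ whose classes, together with $\mathcal O_D(1)$, are linearly independent over $\mathbb Z$ in $\mathrm{Pic}(D)$. Let $X_0$ be their blow-up. We identify $\mathrm{Pic}(X_0)$ with $\mathrm{Pic}(X)$ by means of the geometric bases, and we write $D$ also for the proper transform of the cubic.

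Then $D\in|-K_{X_0}|$, and the restriction map $\mathrm{Pic}(X_0)\to\mathrm{Pic}(D)$ is injective. The normal bundle $\mathcal N=\mathcal O_D(D)$ has degree $-k$. Choose an origin on $D$, and let $\phi:D\to D$ be multiplication by 2.

**5.2 Lemma.** *There is a family $\mathcal X\to T$ of blow-ups of the plane at $n$ distinct points, over a smooth affine curve, with special fibre $X_0$ and the following property. The conormal bundle $\mathcal C$ of $D$ in $\mathcal X$ satisfies*
$$\phi^*\mathcal C\cong P\oplus P,\qquad P^{\otimes2}\cong\phi^*\mathcal N^{-1},$$
*for some line bundle $P$ on $D$.*

*Proof.* Move the point $q_i$ with a velocity whose component normal to the cubic is $v_i\in\mathcal O_D(3)|_{q_i}$. Let $\mathcal X$ be the blow-up of $\mathbb P^2\times T$ along the resulting disjoint sections.

Take local coordinates $x,y,t$ in which the cubic is $y=0$ and the section is $x=y-v_it=0$ to first order. Near $D$ the blow-up has the chart $y-v_it=xu$, in which $D$ is given by $u=t=0$. This shows that $\mathcal C^\vee$ is the kernel of the map
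$$\mathcal O_D(3)\oplus\mathcal O_D\to\bigoplus_i\mathcal O_D(3)|_{q_i},\qquad(a,b)\mapsto\big(a(q_i)-v_ib(q_i)\big)_i.$$
Consequently the class of the extension $0\to\mathcal N\to\mathcal C^\vee\to\mathcal O_D\to0$ is the image of $(v_i)$ under the connecting map
$$\bigoplus_i\mathcal O_D(3)|_{q_i}\to H^1(D,\mathcal N).$$
This map is surjective, since $H^1(\mathcal O_D(3))=0$. So every extension
$$0\to\mathcal O_D\to\mathcal C\to\mathcal N^{-1}\to0$$
occurs for a suitable choice of velocities. It remains to choose one. We use that $\phi^*$ kills the line bundles of order 2.

If $k=1$, take the non-split extension. It is indecomposable of rank 2 and degree 1. By [At], $\mathcal End(\mathcal C)$ is the direct sum of the four line bundles of order dividing 2. Hence $\mathcal End(\phi^*\mathcal C)$ is trivial. Its global sections then form a full matrix algebra, and so $\phi^*\mathcal C\cong P\oplus P$.

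If $k=2$, choose distinct points $a,b$ with $\mathcal O_D(a+b)\cong\mathcal N^{-1}$ and $2a\sim2b$. Take $\mathcal C=\mathcal O_D(a)\oplus\mathcal O_D(b)$. This bundle has a nowhere vanishing section with quotient $\mathcal N^{-1}$, and its two summands become isomorphic after applying $\phi^*$.

In both cases the formula for $P^{\otimes2}$ follows by taking determinants. $\square$

**5.3 Proposition.** *Let $M$ be a divisor class which is not a multiple of $K$. If $H^2(X_0,\iota(M))=0$, then $H^0(X,M)=0$.*

*Proof.* Suppose that $M$ is effective on $X$. Effectivity is a closed condition on the points, defined over $\mathbb Q$ and invariant under projective transformations. Since $X$ is generic, $M$ is effective on every fibre of the family in Lemma 5.2.

Hence the corresponding line bundle on $\mathcal X$ has a nonzero section $\sigma$. Shrinking $T$ and dividing by a power of a local parameter, we may assume $\sigma|_{X_0}\ne0$. Let $j\ge0$ be the order of vanishing of $\sigma$ along the curve $D\subset\mathcal X$.

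The leading term of $\sigma$ is a nonzero section of $\mathrm{Sym}^j\mathcal C\otimes M|_D$. Pulling back by $\phi$, we get a nonzero section of $P^{\otimes j}\otimes\phi^*(M|_D)$. Its square is a nonzero section of
$$\phi^*\big((2M-jD)|_D\big).$$
The degree of $(2M-jD)|_D$ is $jk-2M\cdot K$, so this number is non-negative.

If it were zero, then $(2M-jD)|_D$ would be torsion. By the injectivity of restriction we would have $2M=jD$, contrary to the hypothesis. Therefore $j>\mu$, where $\mu=2M\cdot K/k$. Since $k\le2$, the number $\mu$ is an integer, and so $j\ge\mu+1$.

The section $\sigma|_{X_0}$ vanishes along $D$ to order at least $j$. Thus $M-jD$ is effective on $X_0$, and so is
$$M-(\mu+1)D=K-\iota(M).$$
By Serre duality $H^2(X_0,\iota(M))\ne0$, a contradiction. $\square$

**5.4 Theorem.** *Let $X$ be a generic surface with $n=10$ or $11$, and let $(L_1,\dots,L_{n+3})$ be any full exceptional sequence of line bundles on $X$. Then*
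$$(\iota(L_1),\dots,\iota(L_{n+3}))$$
*is an exceptional sequence which is not full. Its orthogonal is a phantom, that is, a nonzero admissible subcategory of $D^b(X)$ with trivial Grothendieck group.*

*Proof.* Carry out the construction of 5.1 with the geometric basis given by Proposition 4.4. This is allowed by 1.1 (2). Fix $i<j$ and put $L=L_i-L_j$. Then $L$ is acyclic on $X_0$.

The class $L$ is not a multiple of $K$. Indeed, on $X_0$ the bundle $aK$ has nonzero $H^0$ for $a\le0$ and nonzero $H^2$ for $a\ge1$. So Proposition 5.3 applies to each of the classes $\iota(L)$, $\iota(K-L)=K-\iota(L)$ and $\iota(-L)$.

First, $H^2(X_0,L)=0$, which gives $H^0(X,\iota(L))=0$.

Second, $H^2(X_0,K-L)\cong H^0(X_0,L)^*=0$. This gives $H^0(X,K-\iota(L))=0$, that is, $H^2(X,\iota(L))=0$. Since $\chi(\iota(L))=\chi(L)=0$, the bundle $\iota(L)$ is acyclic on $X$. Thus the new sequence is exceptional.

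Third, $H^2(X_0,-L)$ is dual to $H^0(X_0,L-D)$, which is contained in $H^0(X_0,L)=0$. Hence
$$H^0\big(X,\iota(L_j)-\iota(L_i)\big)=0\qquad\text{for all } i<j.$$
By Lemma 1.4 the new sequence is not full.

Its orthogonal $\mathcal P$ is therefore a nonzero admissible subcategory, and $K_0(X)\cong\mathbb Z^{n+3}\oplus K_0(\mathcal P)$. Since $K_0(X)\cong\mathbb Z^{n+3}$, we conclude that $K_0(\mathcal P)=0$. $\square$

**5.5 Remark.** For a given sequence, the conclusion of Theorem 5.4 follows from the vanishing of finitely many cohomology groups. So, for any finite set of sequences, it holds on a dense Zariski open set of configurations. We do not claim that one open set serves for all sequences.

**5.6 Example.** Put $A=e_1+a(h-e_1)$ with $a\ge0$. The bundle $-A$ is the pull-back of an acyclic bundle on $\mathbf F_1$, so it is acyclic on $X_0$. Apply Proposition 5.3 to $M=\iota(-A)$. We find that there are no plane curves with the following degrees and multiplicities at generic points:
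$$\big(13a+6;\ 5a+1,\ (4a+2)^{9}\big),\qquad\big(7a+3;\ 3a,\ (2a+1)^{10}\big).$$
For $a=1$ these are the systems $(19;6^{10})$ and $(10;3^{11})$. The first of them occurs in Krah's original sequence.
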